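# Recovery of every identifiable parameter of a polynomial system by synchronization with a scalar time series

Claude

*Autonomous unpublished manuscript*

**Abstract.** A receiver is constructed which estimates the parameters and hidden variables of an arbitrary polynomial dynamical system from one scalar time series. For $n$ variables and $m$ parameters it has at most $2(n+m)+1$ variables, each coupled to the series by linear feedback. It is proved that, from any initial state and along every trajectory in a given bounded region, the receiver recovers exponentially fast each parameter that the series determines at all. No observability, rank or persistent excitation condition is imposed, and the guaranteed rate grows linearly with the feedback constant. All three parameters of the Lorenz system, and all three of the Rössler system, are obtained from any one variable on every trajectory not confined to an algebraic surface. A three-wave system from plasma physics is also treated. For the first two systems, an adaptive control loop is proved to keep the error on a chaotic attractor at most proportional to the strength of weak noise.

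## I. INTRODUCTION

A measured signal often comes from a system whose equations are known but whose parameters are not. Two questions then arise: whether the signal fixes the parameters, and whether a second dynamical system, driven by the signal, can find them. This paper shows that for polynomial equations a positive answer to the first question always gives a positive answer to the second.

The dynamical approach grew out of chaotic synchronization [1,2]. Maybhate and Amritkar [3] drove a copy of the model, the *receiver*, by linear feedback from one variable of the *transmitter*, and adjusted its parameters so as to reduce the synchronization error. Their convergence criterion was local and was checked numerically. The scheme failed for the Lorenz system with $z$ as the drive, and for its three parameters together with $x$ as the drive. It also failed for the Rössler system with $x$ or $z$ as the drive or with more than one unknown parameter, and for a plasma system driven by the phase.

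Convergence proofs have since been given under various hypotheses. Adaptive observers require a special structure of the equations and a persistently exciting signal [4,5]. Excitation has been verified in particular settings, including one Lorenz observer [6] and, in an integral form, almost all trajectories of certain conservative polynomial flows [7]. For nudging schemes, the available theorems assume nondegeneracy along the run [8,9] or give estimates near the true parameters [10].

The most general results concern Kazantzis–Kravaris–Luenberger (KKL) observers [11,12], in which the parameters can be counted as constant variables. In dimension $d$, a bank of $2d+1$ filters suffices if *all* states in a compact region can be distinguished by their outputs [13]. Exponential convergence is known under an additional rank condition [14]. Bernard and Maghenem [15] allow indistinguishable states, but require full rank and a constant number of them. Recent constructions for polynomial [16] and general [17] systems also rely on an embedding of the state space.

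These hypotheses fail in the most familiar example. The origin is a fixed point of the Lorenz equations for all parameter values, and it belongs to the attractor [18]. A region containing the attractor and a range of parameters therefore contains a continuum of indistinguishable points. Moreover, a trajectory dense in the attractor lingers near the origin for arbitrarily long times, so that $x$, $y-x$ and $z$ are not persistently exciting.

Here we remove all such hypotheses for polynomial systems. One autonomous Lipschitz receiver serves all trajectories in a given compact region, and on each it recovers whatever that particular series determines. The trajectory may accumulate on, or even converge to, points where the parameters are invisible. To our knowledge no earlier receiver with linear feedback has been shown to do this. Exact derivatives of a noiseless signal can instead be obtained from a sliding-mode differentiator [19]. That route needs discontinuous feedback and one variable per derivative, and its errors scale as fractional powers of the noise.

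Several ingredients are borrowed. The form of the receiver is the approximate KKL observer of Andrieu and Praly [12], who assumed injectivity and an inequality like Eq. (3) below. Chains of polynomial ideals were applied to observability by Inouye [20] and to zeros along trajectories by Novikov and Yakovenko [21]. Our dimension count adapts Whitney's secant argument, as used in Refs. [22,23]. The new points are that the required inequality always holds, that it survives a reduction to $2d+1$ variables uniformly in the feedback strength, and that along any trajectory the inverse problem can deteriorate at most exponentially, with a rate common to all trajectories.

Section II describes the receiver and proves its convergence. Section III treats the three systems of Ref. [3], and Section IV deals with noise. Section V collects the conclusions and limitations.

## II. FORMALISM

### A. Description of the method

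Let the transmitter and its output be
$$
\dot{\mathbf x}=\mathbf f(\mathbf x,\mu),\qquad \dot\mu=0,\qquad s=h(\mathbf x,\mu), \tag{1}
$$
where $\mathbf x\in\mathbb R^n$, $\mu\in\mathbb R^m$, and $\mathbf f,h$ are polynomials. We write $\mathbf p=(\mathbf x,\mu)$, denote the flow by $\Phi_t$, and let $\mathcal L=\mathbf f\cdot\nabla_{\mathbf x}$. Norms are Euclidean, and $C$ stands for constants independent of time.

A set is *semialgebraic* if it is a finite union of sets given by finitely many polynomial equations and inequalities. A function is semialgebraic if its graph is. The admissible points $\mathbf p$ form a closed semialgebraic set $\Omega$, which solutions do not leave in either direction of time. The transmitter stays for $t\ge0$ in a known compact semialgebraic set $K\subset\Omega$, of dimension $d\le n+m$. Typically $\Omega$ is $\mathbb R^n$ times a box of parameters, and $K$ is a large ball times the same box.

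The $k$th derivative of $s$ is the polynomial $h_k=\mathcal L^kh$. Put $\Delta_k(\mathbf p,\mathbf q)=h_k(\mathbf p)-h_k(\mathbf q)$. By Hilbert's basis theorem, the ideals generated by $\Delta_0,\ldots,\Delta_k$ eventually stop growing. Hence there are an integer $N\ge1$ and polynomials $\psi_k(\mathbf p,\mathbf q)$ such that
$$
\Delta_N=\sum_{k=0}^{N-1}\psi_k\Delta_k . \tag{2}
$$
They can be found by a Gröbner basis computation.

Let $H=(h_0,\ldots,h_{N-1})$. By Eq. (2), the difference $H(\mathbf p)-H(\mathbf q)$ along two solutions obeys a homogeneous linear differential equation. It therefore vanishes at one instant if and only if the solutions emit the same series on their common interval of existence. The points which the series cannot tell from $\mathbf p$ thus form the set
$$
[\mathbf p]=\{\mathbf q\in\Omega: H(\mathbf q)=H(\mathbf p)\}.
$$
Since the $\psi_k$ are bounded on $K\times K$, there is also an $L>0$ with
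$$
|h_N(\mathbf p)-h_N(\mathbf q)|\le L\,|H(\mathbf p)-H(\mathbf q)|,\qquad \mathbf p,\mathbf q\in K. \tag{3}
$$

The receiver has $M=2d+1$ variables $u_i$, with feedback constants $\epsilon_i=\epsilon/\tau_i$. The ratios $\tau_i\in(0,1)$ are fixed and $\epsilon$ is large. Define the polynomials
$$
U_i(\mathbf p)=\sum_{k=0}^{N-1}(-\epsilon_i)^{-k}h_k(\mathbf p),\qquad i=1,\ldots,M .
$$
Along the transmitter they satisfy exactly
$$
\dot U_i=(-\epsilon_i)^{1-N}h_N-\epsilon_i(U_i-s). \tag{4}
$$
We show below that, for almost all ratios, there are $c_*>0$ and $\bar\epsilon\ge1$ such that
$$
|U(\mathbf p)-U(\mathbf q)|\ge c_*\,\epsilon^{1-N}|H(\mathbf p)-H(\mathbf q)|,\qquad \mathbf p,\mathbf q\in K,\quad \epsilon\ge\bar\epsilon . \tag{5}
$$

Set $\ell=L\epsilon^{N-1}/c_*$ and, following McShane's extension formula [24], let
$$
G(\mathbf u)=\min_{\mathbf q\in K}\Big\{h_N(\mathbf q)+2\ell\,|U(\mathbf q)-\mathbf u|\Big\}. \tag{6}
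$$
The receiver is
$$
\dot u_i=(-\epsilon_i)^{1-N}G(\mathbf u)-\epsilon_i\big(u_i-s(t)\big),\qquad i=1,\ldots,M. \tag{7}
$$
The estimate $\mathbf p'(t)=(\mathbf x'(t),\mu'(t))$ is the minimizer in Eq. (6) at $\mathbf u=\mathbf u(t)$, with ties broken lexicographically. Thus a single minimization of the synchronization error supplies both the nonlinear term and the estimate. The series is never differentiated.

### B. Condition for convergence

We say that the series *determines* a parameter $\mu_l$ if no solution in $\Omega$ with another value of $\mu_l$ reproduces $s(t)$ on any interval of time.

**Theorem 1.** *Fix ratios $(\tau_1,\ldots,\tau_M)\in(0,1)^M$ outside a certain proper algebraic set. There are constants $\alpha\in(0,1]$ and $\epsilon_c$, independent of the trajectory, with the following property. For every $\epsilon>\epsilon_c$, every transmitter trajectory in $K$ and every $\mathbf u(0)\in\mathbb R^M$, there is a $C$ such that*
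$$
\operatorname{dist}\big(\mathbf p'(t),[\mathbf p(t)]\big)\le C\,e^{-\alpha(\epsilon-\epsilon_c)t},\qquad t\ge0. \tag{8}
$$
*In particular, $|\mu_l'(t)-\mu_l|$ obeys this bound for each parameter that the series determines.*

The condition on $\mu_l$ cannot be weakened. Suppose that every solution in $\Omega$ eventually stays in $K$, as happens for the Lorenz system. If the series does not determine $\mu_l$, a solution with another value of $\mu_l$ reproduces it on an interval, and by analyticity at all later times. After the clock is restarted, both solutions lie in $K$ and emit the same series. No method can be correct for both.

The proof uses four standard facts about semialgebraic sets [25, Chaps. 2 and 9].

- **(F1)** Images and closures of semialgebraic sets, and minima of semialgebraic families of functions, are semialgebraic. A semialgebraic map does not increase dimension, and preserves it if its fibers are finite.
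- **(F2)** The frontier $\bar S\setminus S$ of a nonempty semialgebraic set has smaller dimension than $S$. Every semialgebraic set is contained in an algebraic set of the same dimension, which is the zero set of one polynomial.
- **(F3)** (Hardt.) If $\pi:W\to S$ is continuous and semialgebraic, then $S$ has a finite semialgebraic partition into sets $S^i$ such that $\pi^{-1}(S^i)$ is homeomorphic to a product $S^i\times F^i$, with $\pi$ becoming the first projection.
- **(F4)** (Łojasiewicz.) If $\varphi_1,\varphi_2$ are continuous semialgebraic functions on a compact set, and $\varphi_1$ vanishes wherever $\varphi_2$ does, then $|\varphi_1|\le C|\varphi_2|^\alpha$ for some $\alpha\in(0,1]$.

*Step 1: Proof of Eq. (5).* For $\epsilon\ge1$ and $\mathbf p,\mathbf q\in K$ with $H(\mathbf p)\ne H(\mathbf q)$, write
$$
\big((-\epsilon)^{-k}\Delta_k\big)_{k=0}^{N-1}=\lambda\mathbf v,\qquad |\mathbf v|=1,\quad\lambda>0 .
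$$
Then $\lambda\ge\epsilon^{1-N}|H(\mathbf p)-H(\mathbf q)|$, and
$$
U_i(\mathbf p)-U_i(\mathbf q)=\lambda\,Q_{\mathbf v}(\tau_i),\qquad Q_{\mathbf v}(\tau)=\sum_k v_k\tau^k .
$$
The pairs $(1/\epsilon,\mathbf v)$ so obtained form a semialgebraic set $\Sigma$ of dimension at most $2d+1$. Let $\Sigma_0$ be the compact set of unit vectors $\mathbf v$ with $(0,\mathbf v)\in\bar\Sigma$. These points lie in the frontier of $\Sigma$, so $\dim\Sigma_0\le2d$.

Each $Q_{\mathbf v}$ has finitely many roots. By (F1), the set of $(\mathbf v,\tau_1,\ldots,\tau_M)$ with $\mathbf v\in\Sigma_0$ and $Q_{\mathbf v}(\tau_i)=0$ for all $i$ has dimension at most $2d<M$. Its projection to $\mathbb R^M$ therefore lies in a proper algebraic set.

For ratios outside that set, $[\sum_iQ_{\mathbf v}(\tau_i)^2]^{1/2}$ has a positive lower bound $2c_*$ on $\Sigma_0$. As $\epsilon\to\infty$, the vectors $\mathbf v$ which occur approach $\Sigma_0$ uniformly, by compactness of the sphere. The same expression is thus at least $c_*$ for large $\epsilon$, which is Eq. (5).

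*Step 2: Synchronization.* Equations (3) and (5) give $|h_N(\mathbf p)-h_N(\mathbf q)|\le\ell|U(\mathbf p)-U(\mathbf q)|$ on $K$. Hence $G(U(\mathbf p))=h_N(\mathbf p)$. Also, $G$ has Lipschitz constant $2\ell$, so Eq. (7) has unique solutions for all $t\ge0$.

Let $\mathbf e=\mathbf u-U(\mathbf p)$. Subtracting Eq. (4) from Eq. (7) and using $\epsilon_i\ge\epsilon$, we find
$$
\frac{d|\mathbf e|}{dt}\le-(\epsilon-\epsilon_*)|\mathbf e|,\qquad \epsilon_*=2\sqrt M\,\ell\,\epsilon^{1-N}=\frac{2\sqrt M L}{c_*}. \tag{9}
$$
Note that $\epsilon_*$ does not depend on $\epsilon$.

Put $D=|U(\mathbf p')-U(\mathbf p)|$. Comparing the minimizer $\mathbf p'$ with $\mathbf p$ in Eq. (6) gives $2\ell|U(\mathbf p')-\mathbf u|\le\ell D+2\ell|\mathbf e|$. The triangle inequality then gives $D\le D/2+2|\mathbf e|$, that is, $D\le4|\mathbf e|$. By Eq. (5),
$$
|H(\mathbf p')-H(\mathbf p)|\le\frac{4\epsilon^{N-1}}{c_*}|\mathbf e|\le Ce^{-(\epsilon-\epsilon_*)t}. \tag{10}
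$$
It remains to invert $H$, which may be arbitrarily ill conditioned along the trajectory.

*Step 3: A polynomial controls the conditioning.* Let $\mathcal B$ be a closed ball containing $K$ in its interior, and let $K^+=\Omega\cap\mathcal B$. For $\mathbf p\in K$ and $\mathbf q\in K^+$ define the bounded semialgebraic function
$$
\rho(\mathbf p,\mathbf q)=\operatorname{dist}\big(\mathbf q,[\mathbf p]\cap K^+\big).
$$
We claim that for each nonempty compact semialgebraic $S\subset K$ there are a polynomial $g$ and an exponent $\alpha\in(0,1]$ such that $S\cap\{g=0\}$ has smaller dimension than $S$, and
$$
|g(\mathbf p)|\,\rho(\mathbf p,\mathbf q)\le C|H(\mathbf p)-H(\mathbf q)|^\alpha\qquad\text{on }S\times K^+. \tag{11}
$$

The claim rests on the generic continuity of semialgebraic families of sets (see also Ref. [26]). Apply (F3) to the projection of $\{(\mathbf p,\mathbf r)\in S\times K^+:H(\mathbf r)=H(\mathbf p)\}$ onto $S$. The fibers are compact and nonempty. On each $S^i\times K^+$, the function $\rho$ is then the minimum of a continuous function over the fixed compact set $F^i$, and so is continuous.

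By (F2), choose $g$ vanishing on the frontiers of all the $S^i$, with a zero set of dimension less than $\dim S$. If $\dim S=0$, take $g=1$. Near a point where $g\ne0$, the set $S$ coincides with a single $S^i$, so $\rho$ is continuous there. Since $\rho$ is bounded, $g\rho$ is continuous on all of $S\times K^+$. It vanishes wherever $H(\mathbf p)=H(\mathbf q)$, and (F4) gives Eq. (11).

Now start from $S_0=K$, let $g_j$ be the polynomial belonging to $S_j$, and put $S_{j+1}=S_j\cap\{g_j=0\}$. The dimension falls at each stage, so the empty set is reached in at most $d+1$ stages. Let $\alpha$ be the smallest of the exponents obtained. Since $H$ is bounded on $K^+$, it serves at every stage.

For a given trajectory, take the largest $j$ such that $\mathbf p(t)\in S_j$ for all $t\ge0$. Then Eq. (11) holds along it with $g=g_j$, and $g(\mathbf p(t))$ is not identically zero.

*Step 4: This polynomial cannot decay too fast.* By Hilbert's theorem, some $\mathcal L^Jg$ with $J\ge1$ lies in the ideal generated by $g,\ldots,\mathcal L^{J-1}g$. Hence $\Gamma(t)=(g,\ldots,\mathcal L^{J-1}g)(\mathbf p(t))$ satisfies $|\dot\Gamma|\le\Lambda|\Gamma|$. One constant $\Lambda$ serves for all the finitely many $g_j$ and all trajectories in $K$. It follows that $\Gamma(0)\ne0$ and $|\Gamma(t)|\ge|\Gamma(0)|e^{-\Lambda t}$.

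Let $t\ge1$ and $0<T\le1$, and expand $g(\mathbf p(\cdot))$ about $t$ to order $J-1$. By equivalence of norms on polynomials of that degree, the Taylor polynomial has maximum modulus at least $c_JT^{J-1}|\Gamma(t)|$ on $[t-T,t]$, where $c_J>0$ depends only on $J$. The remainder is at most $\Lambda e^\Lambda T^J|\Gamma(t)|$. For any sufficiently small fixed $T$, each such interval therefore contains a time $t_1$ with
$$
|g(\mathbf p(t_1))|\ge C^{-1}e^{-\Lambda t}. \tag{12}
$$

*Step 5: Conclusion.* Choose $T$ also so small that, for times of modulus at most $T$, solutions starting in $K$ stay in $\mathcal B$ and the flow is defined on all of $\mathcal B$. These flow maps are uniformly Lipschitz on $\mathcal B$.

Given $t\ge1$, take $t_1$ as in Eq. (12) and let $\mathbf q=\Phi_{t_1-t}(\mathbf p'(t))\in K^+$. The linear equation implied by Eq. (2) has bounded coefficients on $K^+\times K^+$, so
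$$
|H(\mathbf q)-H(\mathbf p(t_1))|\le C|H(\mathbf p'(t))-H(\mathbf p(t))| .
$$
By Eqs. (11) and (12), some $\mathbf r\in[\mathbf p(t_1)]\cap K^+$ lies within $Ce^{\Lambda t}|H(\mathbf p'(t))-H(\mathbf p(t))|^\alpha$ of $\mathbf q$. Carry both points forward to time $t$. Since $\Phi_{t-t_1}(\mathbf r)\in[\mathbf p(t)]$, we obtain
$$
\operatorname{dist}\big(\mathbf p'(t),[\mathbf p(t)]\big)\le Ce^{\Lambda t}\,|H(\mathbf p'(t))-H(\mathbf p(t))|^\alpha . \tag{13}
$$
Together with Eq. (10), this gives Eq. (8) with $\epsilon_c=\max(\bar\epsilon,\ \epsilon_*+\Lambda/\alpha)$. For $t\le1$ the distance is at most the diameter of $K$. The proof is complete.

### C. Extension to a linear receiver

Theorem 1 also holds, with another $\epsilon_c$, for the plain filter bank $\dot u_i=-\epsilon_i(u_i-s)$ of KKL theory. The price is a less explicit rule for the estimate.

By Eq. (3), there is a bounded function $G_0$ on $\mathbb R^N$, with Lipschitz constant $L$, such that $G_0\circ H=h_N$ on $K$. Let $\mathbf z(t;\mathbf p)$ solve $\dot{\mathbf z}=(z_1,\ldots,z_{N-1},G_0(\mathbf z))$ with $\mathbf z(0)=H(\mathbf p)$. By uniqueness, $H(\mathbf p(t))$ follows this flow along any trajectory in $K$. Consequently
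$$
\tilde U_i(\mathbf p)=U_i(\mathbf p)-(-\epsilon_i)^{1-N}\int_{-\infty}^0e^{\epsilon_it}\,G_0\big(\mathbf z(t;\mathbf p)\big)\,dt
$$
satisfies $d\tilde U_i/dt=-\epsilon_i(\tilde U_i-s)$, and $|\mathbf u-\tilde U(\mathbf p)|\le Ce^{-\epsilon t}$.

The vector field for $\mathbf z$ has Lipschitz constant at most $1+L$. Gronwall's inequality and Eq. (5) give
$$
|\tilde U(\mathbf p)-\tilde U(\mathbf q)|\ge\Big(c_*-\frac{\sqrt M L}{\epsilon-1-L}\Big)\epsilon^{1-N}|H(\mathbf p)-H(\mathbf q)|,
$$
and the bracket is positive for large $\epsilon$. If $\mathbf p'$ minimizes $|\tilde U(\mathbf q)-\mathbf u|$ over $K$, it follows that $|H(\mathbf p')-H(\mathbf p)|\le Ce^{-\epsilon t}$. Equation (13) holds for any $\mathbf p'(t)\in K$, and finishes the argument.

## III. ILLUSTRATIVE EXAMPLES

Theorem 1 leaves only the algebraic task of finding $[\mathbf p]$. Call an orbit of a three-dimensional flow *generic* if no nonzero polynomial in the three variables vanishes along it. Call it *aperiodic* if it is bounded for $t\ge0$, is not periodic, and does not tend to a fixed point. For the Lorenz and Rössler systems we take $\Omega$ to be $\mathbb R^3$ times a compact box of positive parameters. The receiver then has 13 variables.

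**Theorem 2.** *Let $s$ be any one of $x,y,z$ in the Lorenz or the Rössler system. On every generic trajectory in $K$, the receiver recovers all three parameters and all three variables at the rate (8). The only ambiguity is the common sign of $(x,y)$ for the Lorenz system with $s=z$.*

*For the Rössler system, and for the Lorenz system with $\sigma\ne1$, $b\ne2\sigma$ and $b\ne6\sigma-2$, the nongeneric orbits lie on countably many algebraic curves. In particular, every aperiodic orbit is generic.*

The conditions include the classical Lorenz values $(\sigma,r,b)=(10,28,8/3)$.

We first prove the second statement. A *Darboux polynomial* is a nonconstant $g(x,y,z)$ which divides $\mathcal Lg$. For the positive parameter values stated, neither the Lorenz system [27] nor the Rössler system [28] has one.

Let $W$ be the Wronskian, with respect to $\mathcal L$, of the monomials of degree at most $j$. If $W$ were the zero polynomial, these monomials would be linearly dependent over the field of rational first integrals. There would then be a nonconstant rational first integral, and in lowest terms its numerator or denominator would be a Darboux polynomial. Hence $W\ne0$.

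All the polynomials $\mathcal L^iW$, $i\ge0$, vanish on any orbit contained in a surface of degree at most $j$. Suppose that they have a common irreducible factor $g$, and let $g^e$ be the highest power dividing them all. One of them is $g^ew$ with $w$ not divisible by $g$. Since $g^e$ divides $\mathcal L(g^ew)$, the factor $g$ divides $\mathcal Lg$, a contradiction. Their common zeros therefore form an algebraic set of dimension at most one, and we take the union over $j$.

Finally, the part of an algebraic curve inside a closed ball is a finite graph. A bounded orbit on it which is neither constant nor periodic passes each vertex at most once. It eventually moves monotonically along one edge, and so tends to a fixed point.

For the first statement we use the classical method of input–output equations [29]. Let $\mathbb F=\mathbb R(s,\dot s,\ddot s)$, a field of meromorphic functions of time. In each case below we check three things on a generic orbit.

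1. The variables are algebraic over $\mathbb F$, so that $s,\dot s,\ddot s$ are algebraically independent.
2. The derivative $\dddot s$ is a root of a monic polynomial $P_\mu$ which is irreducible over $\mathbb F$, and whose coefficients give back $\mu$.
3. For given $\mu$, the variables are rational functions of $s,\ldots,\dddot s$, apart from the sign mentioned above.

Any other solution with the same series on an interval is also generic, since $s,\dot s,\ddot s$ are independent polynomials in its variables. If its parameters are $\tilde\mu$, uniqueness of the minimal polynomial gives $P_{\tilde\mu}=P_\mu$. Hence the parameters agree, and then so do the variables.

### A. Lorenz system

The equations are
$$
\dot x=\sigma(y-x),\qquad \dot y=rx-y-xz,\qquad \dot z=xy-bz .
$$

*Case 1: The series for $x$ is given.* Here $y=x+\dot x/\sigma$ and $\sigma(r-1-z)=[\ddot x+(\sigma+1)\dot x]/x$. The equation for $z$ becomes
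$$
\dddot x=\frac{\dot x\ddot x+(\sigma+1)\dot x^2}{x}-(\sigma+b+1)\ddot x-b(\sigma+1)\dot x+b\sigma(r-1)x-x^2\dot x-\sigma x^3 .
$$
Thus $P_\mu$ is linear. The coefficients of $\dot x^2/x$, $\ddot x$ and $x$ give $\sigma$, $b$ and $r$ in turn.

*Case 2: The series for $y$ is given.* Put $\beta=br$ and
$$
A=\dot y+y=x(r-z),\qquad B=\dot A+(\sigma+b)A=\sigma y(r-z)+\beta x-yx^2 .
$$
Then $\mathbb F=\mathbb R(y,A,B)$, $z=r-A/x$, and
$$
yx^3-\beta x^2+Bx-\sigma yA=0. \tag{14}
$$
The left side has degree one in $B$, with coprime coefficients. By Gauss's lemma, it is an irreducible cubic in $x$ over $\mathbb F$. Differentiating $B$ and eliminating $z$ gives
$$
\dot B=(2\sigma-b)yx^2-\Big[\sigma(3y^2+\beta)+\beta\Big(\frac{\dot y}y-b\Big)\Big]x+\Big(\frac{\dot y}y-b\Big)B+2\sigma\beta y .
$$
The coefficient of $x$ is not zero, so $\dddot y=\dot B-(\sigma+b+1)\ddot y-(\sigma+b)\dot y$ is not in $\mathbb F$. As the degree three is prime, $\mathbb F(\dddot y)=\mathbb F(x)$ and $P_\mu$ is cubic.

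The roots of Eq. (14) have sum $\beta/y$ and sum of squares $\beta^2/y^2-2B/y$. The sum of the roots of $P_\mu$ is therefore
$$
\Big(\frac{3\dot y}{y}-b-4\sigma\Big)B+3\sigma\beta y+\frac{\sigma\beta^2}{y}-\frac{\beta^2\dot y}{y^2}-3(\sigma+b+1)\ddot y-3(\sigma+b)\dot y ,
$$
where $B=\ddot y+(\sigma+b+1)\dot y+(\sigma+b)y$. The coefficients of $\dot y/y^2$, $1/y$ and $\dot y^2/y$ are $-\beta^2$, $\sigma\beta^2$ and $3(\sigma+b+1)$. They give $\beta>0$, $\sigma$ and $b$, and hence $r$.

*Case 3: The series for $z$ is given.* Now put $X=x^2$ and
$$
A=\dot z+bz=xy,\qquad B=\dot A+(\sigma+1)A=\sigma y^2+(r-z)X .
$$
Direct substitution gives
$$
(r-z)X^2-BX+\sigma A^2=0,
$$
$$
\dot B=4\sigma(r-z)A-2B-\big[\dot z+2(\sigma-1)(r-z)\big]X .
$$
The quadratic is irreducible, because $B^2-4\sigma(r-z)A^2$ is not a square in $\mathbb F=\mathbb R(z,A,B)$. The second equation shows that $\mathbb F(\dddot z)=\mathbb F(X)$, and that $P_\mu$ is a quadratic with discriminant
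$$
\Big[\frac{\dot z}{r-z}+2(\sigma-1)\Big]^2\,\Big[B^2-4\sigma(r-z)A^2\Big].
$$
Regard this as a polynomial in $\ddot z$. Its leading coefficient is the first factor, whose $\dot z^2$ and $\dot z$ terms give $r$ and $\sigma$. The ratio of the next coefficient to the leading one is $2(\sigma+b+1)\dot z+2b(\sigma+1)z$, which gives $b$.

The series also fixes $x^2$ and $xy$. Only the symmetry $(x,y)\to(-x,-y)$ is left, and it does not affect the parameters.

### B. Rössler system

The equations are
$$
\dot x=-y-z,\qquad \dot y=x+ay,\qquad \dot z=b+z(x-c).
$$
Here $P_\mu$ is linear for each drive.

*Case 1: The series for $x$ is given.* With $R=\ddot x-a\dot x+x+b$, we have $z=R/(a+c-x)$ and $y=-\dot x-z$. Hence
$$
\dddot x=a\ddot x-\dot x+b(a+c-x)+R\Big(x-c-\frac{\dot x}{a+c-x}\Big).
$$
The coefficients of $\dot x\ddot x$, $\dot x^2$ and $\dot x$, as functions of $x$, give $a+c$, $a$ and $b$ in turn.

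*Case 2: The series for $y$ is given.* We have $x=\dot y-ay$ and $z=-(\ddot y-a\dot y+y)$, so
$$
\dddot y=a\ddot y-\dot y-b+(\ddot y-a\dot y+y)(\dot y-ay-c).
$$
The coefficients of $y\ddot y$, $\ddot y$ and $1$ are $-a$, $a-c$ and $-b$.

*Case 3: The series for $z$ is given* (see also Ref. [30]). We have $x=c+(\dot z-b)/z$ and $y=-\dot x-z$. The remaining equation is $\ddot x-a\dot x+x=az-\dot z$. It expresses $\dddot z$ as a polynomial in $\dot z$ and $\ddot z$, with coefficients rational in $z$. The term free of $\dot z$ and $\ddot z$ is $az^2-cz+b$, which gives all three parameters.

This completes the proof of Theorem 2.

### C. An example from plasma physics

The resonant three-wave equations [31] are
$$
\dot a_1=a_1+a_2^2\cos\phi,\qquad \dot a_2=-a_2(\gamma+a_1\cos\phi),\qquad \dot\phi=-\omega+\frac{2a_1^2-a_2^2}{a_1}\sin\phi .
$$
We take $a_1>0$, $a_2\ge0$ and a compact box of positive $(\gamma,\omega)$. The system is polynomial in $a_1$, $a_2$, $1/a_1$, $\cos\phi$ and $\sin\phi$. The two algebraic relations among these are included in $\Omega$, so that $d\le5$. We treat the phase drive, for which Ref. [3] found no convergence, and use $s=\cos\phi$.

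Put $\zeta=\cot\phi$, $V=2a_1\sin\phi-\omega$, $W=a_2^2/(a_1\sin\phi)$ and $E=1+\zeta^2$. Then
$$
\dot\zeta=W-EV,\qquad \dot V=(V+\omega)(1+\zeta V),\qquad \dot W=-W(2\gamma+1+\omega\zeta+2\zeta V).
$$
Suppose that the orbit is generic in these variables. We have not classified the nongeneric orbits of this system, so here genericity is a hypothesis. Eliminating $W$ gives
$$
3E\zeta V^2+\big[4\zeta\dot\zeta+2E(\gamma+1+\omega\zeta)\big]V+\ddot\zeta+E\omega+\dot\zeta(2\gamma+1+\omega\zeta)=0. \tag{15}
$$

Over $\mathbb R(\zeta,\dot\zeta)$, the derivative $\ddot\zeta$ is thus quadratic in $V$. Differentiating Eq. (15) shows that $\dddot\zeta$ is cubic in $V$, with leading coefficient $6E\zeta^2$. Since two does not divide three, $\dddot\zeta$ is not in $\mathbb F=\mathbb R(\zeta,\dot\zeta,\ddot\zeta)$. Hence
$$
\mathbb F(\dddot\zeta)=\mathbb F(V)=\mathbb F(\sqrt{\mathcal D}),
$$
where $\mathcal D$ is the discriminant of Eq. (15).

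If a solution with any real parameters has the same $\zeta(t)$, the product of the two discriminants must be a square in $\mathbb F$. Both are linear in $\ddot\zeta$ with leading coefficient $-12E\zeta$, so they are equal. The coefficient of $\dot\zeta$ in $\mathcal D$ is $4E\zeta(1-2\gamma+\omega\zeta)$, which fixes $\gamma$ and $\omega$. Then $V$ and $W$ are fixed as well.

The series $\cos\phi$ leaves only the choice $\phi\to-\phi$, modulo $2\pi$. By the symmetry $(\phi,\omega)\to(-\phi,-\omega)$ and the result just proved, this choice would require a negative $\omega$. Theorem 1 therefore recovers both parameters and all the variables on every generic trajectory in $K$.

## IV. EFFECT OF NOISE

Let Eq. (7) be driven by $s(t)+\xi(t)$, where $\xi$ is any measurable function with $|\xi|\le w$. This adds at most $w(\sum_i\epsilon_i^2)^{1/2}$ to the right side of Eq. (9). For every polynomial transmitter, and for noise of any strength, we get
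$$
\limsup_{t\to\infty}|H(\mathbf p')-H(\mathbf p)|\le C_0w,\qquad C_0=\frac{4\epsilon^{N-1}(\sum_i\epsilon_i^2)^{1/2}}{c_*(\epsilon-\epsilon_*)}. \tag{16}
$$

The estimate $\mu'$ can still be poor at some times, for instance during a passage near the Lorenz origin. We therefore add an adaptive control which acts only when the estimate is reliable. Let $\mu(\mathbf q)$ be the parameter part of $\mathbf q\in K$, and let $\kappa(\mathbf q)$ be the largest number in $[0,1]$ such that
$$
\kappa(\mathbf q)\,|\mu(\mathbf r)-\mu(\mathbf q)|\le|H(\mathbf r)-H(\mathbf q)|\qquad\text{for all }\mathbf r\in K. \tag{17}
$$
This semialgebraic function depends only on the model. With a stiffness constant $\delta>0$ and a threshold $\theta>0$, the control is
$$
\dot{\hat\mu}=-\delta\,\chi(t)\,(\hat\mu-\mu'), \tag{18}
$$
where $\chi=1$ if $\kappa(\mathbf p'(t))\ge\theta$, and $\chi=0$ otherwise.

Call $\mathbf p_*\in K$ *regular* if there are $\eta,\theta_0>0$ such that $\kappa(\mathbf q)\ge\theta_0$ whenever $|H(\mathbf q)-H(\mathbf p_*)|<2\eta$.

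**Theorem 3.** *Suppose that the trajectory has at least one regular limit point. For $\theta\le\theta_0$, $w<\eta/C_0$, any $\delta>0$ and any initial values of $\mathbf u$ and $\hat\mu$,*
$$
\limsup_{t\to\infty}|\hat\mu(t)-\mu|\le C_0\,w/\theta .
$$
*For the Lorenz and Rössler systems, with any of the three drives, every point of $K$ on a generic orbit is regular.*

For the parameter values in Theorem 2, the bound thus holds whenever the limit set of the trajectory contains an aperiodic orbit. It covers all three parameters at once. A linear law was observed numerically for one parameter and one drive in Ref. [3].

To prove the bound, put $\mathbf q=\mathbf p'$ and $\mathbf r=\mathbf p$ in Eq. (17). By Eq. (16), $|\mu'-\mu|\le C_0w/\theta+o(1)$ whenever $\chi=1$. The trajectory has bounded speed and has $\mathbf p_*$ as a limit point, so it spends an infinite total time in the set $|H(\mathbf p)-H(\mathbf p_*)|<\eta$. At all such late times $\chi=1$, because $C_0w<\eta$. Hence $\int_0^\infty\chi\,dt=\infty$.

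The solution of Eq. (18) is a weighted average of $\hat\mu(0)$ and of the values of $\mu'$ at times when $\chi=1$. The weight of $\hat\mu(0)$ and of any initial interval tends to zero, and the bound follows.

For the last statement, we first show that the derivative $dH$ is injective at a point $\mathbf p_*$ of a generic orbit. Let $\mathbf v=(\mathbf v_{\mathbf x},\mathbf v_\mu)$ lie in its kernel. Differentiating Eq. (2) at $\mathbf q=\mathbf p$ gives
$$
dh_N=\sum_k\psi_k(\mathbf p,\mathbf p)\,dh_k .
$$
The first variation of $s(t)$ in the direction $\mathbf v$ thus solves a homogeneous linear equation with zero initial data, and vanishes identically.

Varying the identity $P_\mu(\dddot s)=0$ now shows that $\dddot s$ is a root of $\mathbf v_\mu\cdot\partial_\mu P_\mu$. This polynomial has lower degree than the monic minimal polynomial $P_\mu$, so it is zero. In each of the six cases, the coefficients listed in Section III give the parameters one after another, each through a function with nonzero derivative. Hence $\mathbf v_\mu=0$.

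The Jacobian determinant of $(h_0,h_1,h_2)$ with respect to $(x,y,z)$ is a nonzero polynomial, since these functions are algebraically independent. It is therefore nonzero somewhere on the generic orbit. The variation of the state vanishes there, and so $\mathbf v_{\mathbf x}=0$.

Now suppose that $\mathbf p_*$ is not regular. Then there are $\mathbf q_j,\mathbf r_j\in K$ with $H(\mathbf q_j)\to H(\mathbf p_*)$ and
$$
|H(\mathbf r_j)-H(\mathbf q_j)|<|\mu(\mathbf r_j)-\mu(\mathbf q_j)|/j .
$$
Along a subsequence, both converge to points of $[\mathbf p_*]$. That set consists of $\mathbf p_*$ and, for the Lorenz $z$ drive, its mirror image. In the latter case the reflection preserves $H$ and $\mu$, so we may assume that both sequences tend to $\mathbf p_*$. Injectivity of $dH$ then gives $|H(\mathbf r_j)-H(\mathbf q_j)|\ge C^{-1}|\mathbf r_j-\mathbf q_j|$ for large $j$, a contradiction.

## V. CONCLUSIONS

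For a polynomial transmitter confined to a known compact region, a receiver with linear feedback and at most $2(n+m)+1$ variables finds every parameter that the scalar series determines. Convergence is global and exponential, and its rate can be made as large as desired. The reason is that the conditioning of the inverse problem deteriorates at most at a fixed exponential rate, which strong enough feedback always overtakes.

On generic trajectories, this covers each case in which the scheme of Ref. [3] was reported to fail. Those failures were not caused by a lack of parameter information in the series. For the Lorenz and Rössler systems, an adaptive loop also gives an error bound linear in the noise strength, even if the attractor contains a point where the parameters cannot be seen.

The results concern convergence and do not establish efficiency. We report no simulations, and we have not evaluated $N$, $\epsilon_c$ or $C_0$ for the examples; they may be large. The constant $C$ in Eq. (8) depends on the trajectory, and the series is assumed to be known in continuous time.

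Equation (6) also calls for a global minimization, although of an explicit function and without integration of the model. Some step of this kind is unavoidable in full generality. For $\dot x=-x$ and $s=x+\sum_{j\ge1}g_j(\mu)x^{j+1}$ with $x(0)\ne0$, the series reveals exactly $x(0)$ and the values $g_j(\mu)$, so finding $\mu$ means solving an arbitrary polynomial system. Finding cheaper rules for particular systems is left open.
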